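\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{proposition}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\Pbar{\overline{P}}
\def\eg{\operatorname{eg}}
\def\gl{\mathfrak{gl}}
\def\so{\mathfrak{so}}
\def\tr{\operatorname{tr}}

\begin{document}

\title{The Large $N$ Expansion and Unknot Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the large $N$ expansion of the colored HOMFLY-PT
polynomial, truncated at any fixed genus, does not detect the unknot.
For each $g$ we construct infinitely many knots, all of whose satellites
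have the same first $g$ HOMFLY-PT coefficient polynomials, and the same
first $2g$ Kauffman coefficient polynomials, as the corresponding
satellites of the unknot. In particular, there are nontrivial knots whose
cable $\Gamma$-polynomials are all trivial. The proof uses a two-parameter
refinement of the Kontsevich integral, reminiscent of the two filtrations of
transverse homology.
\end{abstract}

\maketitle

\section{Introduction and Results}
\label{sec:intro}

In this paper, we construct nontrivial knots that look like the unknot to
any prescribed order in the large $N$ expansion of the colored HOMFLY-PT
polynomial. The agreement holds for all colors at once, and it is exact
in the variable that the expansion holds fixed.

The question comes from knot contact homology. Ng \cite{Ng11}, alongside
the geometric work \cite{EENS}, refined that theory by two parameters $U$
and $V$, and extracted from it a three-variable augmentation polynomial.
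The parameter $U$ was later matched with the variable held fixed in the
large $N$ limit of Chern--Simons theory, and the augmentation polynomial
is expected to encode the leading, or genus zero, term of this limit; see
\cite{AV,AENV,WZ}. Since knot contact homology detects the unknot
\cite{Ng08}, one may hope that the genus zero term does too. One may also
hope that it determines all later terms, in the spirit of the topological
recursion proposed in \cite{GJKS}; see \cite{HS} for torus knots. We will
see that both hopes fail, and that allowing a fixed number of further
terms does not help.

To state our results, write the HOMFLY-PT and Kauffman polynomials of an
oriented link $J$ with $c$ components as
\[
P_J(\alpha,z) = z^{1-c}\sum_{i\geq 0} P^i_J(\alpha)\,z^{2i},
\qquad
F_J(\alpha,z) = z^{1-c}\sum_{i\geq 0} F^i_J(\alpha)\,z^{i},
\]
both normalized to be $1$ on the unknot $O$. The Laurent polynomials
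$P^i_J$ and $F^i_J$ are the \textit{coefficient polynomials} of $J$. Up to
a change of variable, $P^0_J$ is also known as the
\textit{$\Gamma$-polynomial}. A \textit{pattern} is a nonempty oriented
link $Q$ in the solid torus, and $Q(K)$ denotes the untwisted satellite of
a knot $K$ with pattern $Q$.

\begin{definition}
Knots $K$ and $K'$ are \textit{$g$-equivalent} if, for every pattern $Q$,
we have $P^i_{Q(K)}=P^i_{Q(K')}$ for all $i<g$ and
$F^i_{Q(K)}=F^i_{Q(K')}$ for all $i<2g$.
\end{definition}

\begin{theorem}
\label{thm:main}
For each $g\geq 1$, there are infinitely many knots $K_1,K_2,\ldots$ that
are $g$-equivalent to the unknot. The colored Jones polynomials
distinguish these knots from the unknot and from one another.
\end{theorem}

The case $g=1$, restricted to cables, already settles a problem that to
our knowledge was open.

\begin{corollary}
\label{cor:gamma}
There are infinitely many knots whose $(p,q)$-cable has the same
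$\Gamma$-polynomial as the $(p,q)$-torus knot, for all coprime $p>0$ and
$q$.
\end{corollary}

The knots in Theorem~\ref{thm:main} have a stronger property. Let $\Pbar$
be the unreduced framed HOMFLY-PT polynomial. Thus
$\Pbar(J_+)-\Pbar(J_-)=z\Pbar(J_0)$, a positive kink multiplies $\Pbar$ by
$\alpha$, a split unknot multiplies it by $(\alpha-\alpha^{-1})/z$, and
$\Pbar(\emptyset)=1$. For a framed link $J$ with $c$ components, define
the cumulant
\begin{equation}
\label{eq:cumulant}
C(J)=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\Pbar(J_B),
\end{equation}
where $\pi$ runs over the partitions of the set of components, and $J_B$
is the sublink given by a block $B$. As we recall in
Section~\ref{ssec:weights}, we can write
\[
C(J)=\sum_{h\geq 0}C_h(J)\,z^{2h-2+c},
\qquad C_h(J)\in\Z[\alpha^{\pm1}].
\]
We call $C_h(J)$ the \textit{genus $h$ amplitude} of $J$. As $Q$ ranges
over framed patterns, the amplitudes $C_h(Q(K))$ make up the genus $h$
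term of the large $N$ expansion for $K$; compare \cite{OV}.

\begin{theorem}
\label{thm:amp}
The knots in Theorem~\ref{thm:main} can be chosen so that
\[
C_h(Q(K_m))=C_h(Q(O))
\]
for all $m$, all $h<g$, and all framed patterns $Q$ with any number of
components.
\end{theorem}

\noindent
In particular, the amplitudes of genus less than $g$ do not determine the
colored HOMFLY-PT polynomials of a knot, or even its colored Jones
polynomials.

The closest earlier results known to us concern individual patterns.
Kawauchi \cite{Kaw} showed that finitely many HOMFLY-PT coefficient
polynomials of the knot itself do not detect the unknot; see also Miyazawa
\cite{Miy}. Takioka \cite{Tak} found infinitely many knots with trivial
$(2,1)$-cable $\Gamma$-polynomial. There are also knots on which all
Vassiliev invariants up to a given degree are trivial \cite{Sta}. This
does not give Theorem~\ref{thm:main}, since even the $\Gamma$-polynomial
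contains Vassiliev invariants of unbounded degree.

Our proof has a formal parallel in \cite{Ng11}. There a known
invariant is refined by two parameters, which record incidences with two
auxiliary objects, and positivity of these counts gives information that
is invisible when both parameters equal $1$. Here the auxiliary objects
are two layers of braiding inserted into the unknot. We refine the
Kontsevich integral by parameters $u$ and $v$, which count the pieces of a
Jacobi diagram that come from each layer. Setting $u=v=1$ gives the
integral of our knot, while setting either parameter to $0$ gives that of
the unknot. The role of positivity is played by a lower bound on the genus
of a diagram in terms of the exponents of $u$ and $v$
(Proposition~\ref{prop:genus}). We do not use the transverse complex itself, and we prove
nothing about augmentation polynomials.

Some other ingredients also have precedents. The knots are close relatives
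of those obtained by surgery on graph claspers \cite{Hab,GR}, or by
braiding the bands of a Seifert surface \cite{NS}. The gluing of
exponentials is in the style of \cite{BGRT}, the behavior of the
Kontsevich integral on Brunnian braids is familiar from \cite{HM}, and the
passage from diagrams to surfaces is due to 't~Hooft and Bar-Natan
\cite{BN}.

The paper is organized as follows. Section~\ref{sec:knots} defines the
knots. In Section~\ref{sec:proofs} we prove that their invariants are
trivial in low genus. Section~\ref{sec:applications} computes the first
nonzero term of their Kontsevich integrals, which shows that the knots are
distinct, and then draws some consequences.

\section{The Knots}
\label{sec:knots}

Given $g\geq 1$, fix an even integer $k\geq 4$ with
\begin{equation}
\label{eq:k}
(k-2)^2\geq 4g.
\end{equation}
A pure braid is \textit{Brunnian} if it becomes trivial whenever one
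strand is deleted. With $A_{ij}$ the standard generators of the pure braid
group $P_k$, set
\[
\beta=[\cdots[[A_{1k},A_{2k}],A_{3k}],\ldots,A_{k-1,k}].
\]
Deleting any strand kills at least one entry of this commutator, so
$\beta$ and its powers are Brunnian.

We use two homomorphisms $P_k\to P_{2k}$. For $\gamma\in P_k$, the braid
$\gamma^\sharp$ has strands $p_1,a_1,\ldots,p_k,a_k$ from left to right.
The $a$ strands form $\gamma$, and the $p$ strands run vertically behind
them. Likewise $\gamma^\flat$ has strands $b_1,r_1,\ldots,b_k,r_k$, where
the $b$ strands form $\gamma$ and the $r$ strands run vertically behind
them.

A \textit{triple} consists of three adjacent strands $p,q,r$, oriented up,
down, and up. Both $\gamma^\sharp$ and $\gamma^\flat$ give braids on $k$
triples. For the \textit{doubled} $\gamma^\sharp$, replace each $a$ strand
by two blackboard parallels $q,r$. For the \textit{doubled}
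$\gamma^\flat$, replace each $b$ strand by two blackboard parallels $p,q$.

We will have $k^2$ triples, indexed by the entries $(i,j)$ of a
$k\times k$ array. They can be lined up one column after another, or one
row after another. Fix a braid $\sigma$ on $k^2$ strands that goes from
the first of these orders at the bottom to the second at the top.

\begin{definition}
\label{def:L}
Let $\gamma_1,\ldots,\gamma_k,\gamma_1',\ldots,\gamma_k'\in P_k$ be
Brunnian. The tangle $L$ consists of the following layers, from bottom to
top:
\begin{enumerate}
\item upward strands $p_{ij}$, ordered by columns, each with a cup
immediately to its right whose ends are $q_{ij}$ and $r_{ij}$;
\item for each $j$, the doubled $(\gamma_j')^\flat$ on the triples of
column $j$;
\item the braid $\sigma$, with each strand replaced by a triple;
\item for each $i$, the doubled $\gamma_i^\sharp$ on the triples of row
$i$;
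\item caps joining $p_{ij}$ to $q_{ij}$, with the $r_{ij}$ continuing
upward.
\end{enumerate}
\end{definition}

Each of the $k^2$ components of $L$ is a zigzag: it goes up along $p$,
down along $q$, and up along $r$.

\begin{example}
If all the $\gamma_i$ are trivial, then the caps can be pulled down
through layers (3) and (2), and $L$ is isotopic to $\sigma$. If all the
$\gamma_j'$ are trivial, then the cups can be pulled up, with the same
result. In general each of the layers (2) and (4) is in the way of the
isotopy that would remove the other.
\end{example}

To obtain a long knot, follow $L$ by the braid
$\sigma^{-1}\sigma_1\sigma_2\cdots\sigma_{k^2-1}$, where the $\sigma_i$
are the Artin generators, and close all strands but the first. If $L$ is
replaced by $\sigma$, the result is trivial. We add a fixed number of
kinks so that this trivial long knot has framing $0$. We use the same
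letter for a long knot and its closure.

\begin{definition}
\label{def:K}
For $m\geq 1$, let $K_m$ be the knot obtained in this way when
$\gamma_1=\beta^m$ and all the other $\gamma_i$ and $\gamma'_j$ equal
$\beta$.
\end{definition}

\section{Proofs of Triviality}
\label{sec:proofs}

In this section, we show that every nontrivial term in the Kontsevich
integral of $K_m$ contains a graph of large genus. We collect standard
facts in Section~\ref{ssec:Z} and analyze a single zigzag in
Section~\ref{ssec:zigzag}. The genus estimate is in
Section~\ref{ssec:genus}, and in Section~\ref{ssec:weights} we translate
it into statements about link polynomials.

\subsection{The Kontsevich integral}
\label{ssec:Z}

General references are \cite{BN,Oht}. Let $X$ be an oriented $1$-manifold
and $S$ a set of colors. A Jacobi diagram on $(X,S)$ is a unitrivalent
graph, called its \textit{dashed graph}, with cyclically oriented
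trivalent vertices. Each univalent vertex, or \textit{leg}, either lies on
$X$ or has a color in $S$, and every component has a leg. The degree is
half the number of vertices. Write $\A(X,S)$ for the degree completion of
the $\Q$-span of these diagrams modulo the AS, IHX, and STU relations. It
has a coproduct, which distributes the components of the dashed graph
between two factors in all ways.

We use the Kontsevich integral $Z$ of parenthesized framed oriented
tangles, built from an even rational group-like associator $\Phi$. It has
the following properties.

\begin{itemize}
\item[(K1)] \cite{LM96a} $Z$ respects composition and juxtaposition, and
its values are group-like. A change of parentheses on three upward strands
has value $\Phi^{\pm1}$, and a cup or cap has value $\nu^{1/2}$, where
$\nu$ is the value of the unknot. Both $\Phi-1$ and $\nu-1$ begin in
degree $2$, and $\nu$ can be slid along a strand past any leg. The degree
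$1$ part of $Z$ records linking numbers and framings.

\item[(K2)] \cite{LM96a,LM97} $Z$ commutes with deleting, reversing, and
doubling a component. On diagrams, deletion kills any diagram with a leg
on the component, reversal contributes $-1$ for each such leg, and
doubling sums over all lifts of these legs to the two copies.

\item[(K3)] \cite{BN,BGRT} Let $\chi$ turn a color into an oriented
strand, by averaging over all orders of placing the legs of that color on
the strand. Then $\chi$ is a coalgebra isomorphism. The group-like
elements of $\A(\emptyset,S)$ are the exponentials, under disjoint union,
of series of connected diagrams.
\end{itemize}

\textit{Setting a color to zero} means discarding all diagrams with a leg
of that color. Under $\chi$ it corresponds to deleting a strand. We also
need two elementary facts about a leg that is summed over several parallel
strands, with signs given by their orientations.

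\begin{itemize}
\item[(D1)] If the sum is over two strands, next to a cup or cap that
joins them, then it is zero.
\item[(D2)] The sum commutes with any diagram whose legs all lie on these
strands.
\end{itemize}

Finally, for a color $s$, let $e^s\in\A(\uparrow,\{s\})$ be the
exponential, under stacking, of the single edge from the strand to a leg
colored $s$. It is group-like. Let $\langle D,D'\rangle$ denote the sum of
all ways to glue the legs of $D$ bijectively to the legs of $D'$ of the
same color, for each color in a given set $S$. Directly from the
definitions, for $D\in\A(\emptyset,S)$ we have
\begin{equation}
\label{eq:chi}
\chi(D)=\Big\langle D,\ \bigotimes_{s\in S}e^s\Big\rangle.
\end{equation}

\subsection{Braids and zigzags}
\label{ssec:zigzag}

Parenthesize $\gamma_i^\sharp$ in the same way at both ends, with each
pair $(pa)$ bracketed together. Do the same for $(\gamma_j')^\flat$ and
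the pairs $(br)$, and parenthesize the two ends of $\sigma$ to match. Name
the strands of $\sigma$ by $w_{ij}$. By (K1) and (K3), there are series
$\xi_i,\xi_j',\zeta$ of connected diagrams with
\[
Z(\gamma_i^\sharp)=\chi(\exp\xi_i),\qquad
Z((\gamma_j')^\flat)=\chi(\exp\xi_j'),\qquad
Z(\sigma)=\chi(\exp\zeta).
\]
Here $\xi_i$ involves only the colors $p_{ij},a_{ij}$ from row $i$, the
series $\xi_j'$ involves only the colors $b_{ij},r_{ij}$ from column $j$,
and $\zeta$ involves only the colors $w_{ij}$.

The spaces $\A(\emptyset,S)$ are graded by the number of legs of each
color. We always write a series so that no diagram appears in a graded
piece where the series vanishes.

\begin{lemma}
\label{lem:brunnian}
Every diagram in $\xi_i$ has a leg colored $a_{ij}$ for each $j$. Every
diagram in $\xi_j'$ has a leg colored $b_{ij}$ for each $i$.
\end{lemma}

\begin{proof}
Deleting the strand $a_{ij}$ makes $\gamma_i^\sharp$ trivial. By (K2),
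$\xi_i$ vanishes when $a_{ij}$ is set to zero. The argument for $\xi_j'$
is the same.
\end{proof}

Next consider a single zigzag. Let $W\in\A(\uparrow,\{p,a,b,r,w\})$ be the
composition of the following, from bottom to top:
\begin{itemize}
\item[(i)] the value of $Z$ on a cup, which turns $p$ into $p(qr)$;
\item[(ii)] the associator from $p(qr)$ to $(pq)r$;
\item[(iii)] $e^b$ doubled onto $p,q$, together with $e^r$ on $r$;
\item[(iv)] $e^w$ tripled onto $p,q,r$;
\item[(v)] the associator from $(pq)r$ to $p(qr)$;
\item[(vi)] $e^p$ on $p$, together with $e^a$ doubled onto $q,r$;
\item[(vii)] the associator from $p(qr)$ to $(pq)r$;
\item[(viii)] the value of $Z$ on a cap joining $p$ and $q$.
\end{itemize}
Throughout, $q$ is reversed as in (K2). Every factor is group-like, and
hence so is $W$. If we use a new color $x$ for the zigzag strand, then
(K3) gives
\[
W=\chi(\exp\omega),
\]
where $\omega$ is a series of connected diagrams with colors
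$p,a,b,r,w,x$, and $\chi$ is applied to the color $x$ only. A
\textit{tripod} is a connected diagram with one trivalent vertex and three
legs.

\begin{lemma}
\label{lem:zigzag}
The series $\omega$ has the following properties.
\begin{enumerate}
\item Every diagram in $\omega$ has a leg colored $x$.
\item A diagram with a leg colored $a$ also has a leg colored $b$ or $r$.
\item A diagram with a leg colored $b$ also has a leg colored $a$ or $p$.
\item The tripod with legs $a,b,x$ has coefficient $\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each factor of $W$, every nonempty diagram has a leg on the zigzag.
Deleting the zigzag therefore sends $W$ to $1$, which gives (1).

For (2), set $b$ and $r$ to zero, so that (iii) disappears. By (D2),
factor (iv) commutes with the associator, and so (ii) and (v) cancel. Now
(iv) is next to the cup. Applying (D1) to its legs, starting with the
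lowest, shows that it reduces to $e^w$ on the strand $p$. Then the doubled
$e^a$ is next to the cup, and it reduces to $1$ by (D1). Thus $W$, and
hence $\omega$, has no terms with a leg colored $a$ once $b$ and $r$ are
set to zero.

For (3), set $a$ and $p$ to zero. Then (v) and (vii) cancel. At the cap,
(D1) reduces (iv) to $e^w$ on the strand $r$, and then reduces the doubled
$e^b$ to $1$.

For (4), consider the degree $2$ part of $W$ with one leg colored $a$, one
colored $b$, and no other colored legs. It consists of two edges ending on
the zigzag, so neither $\Phi$ nor $\nu$ contributes. Along the zigzag, the
possible endpoints come in the order $b,a,b,a$, on the strands $p,q,q,r$
and with signs $+,-,-,+$. Writing a diagram as the word read along the
zigzag, the total is
\[
-ba+ba+ab-ba=ab-ba.
\]
By STU, this is $\pm$ the tripod with one leg on the zigzag. By (2) and
(3), $\omega$ has no term whose only color besides $x$ is $a$, or is $b$.
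So no product of two terms of $\omega$ contributes to this part of $W$,
and (4) follows.
\end{proof}

\subsection{Two filtrations and the genus estimate}
\label{ssec:genus}

Let $\omega_{ij}$ be a copy of $\omega$ with the subscript $ij$ on every
color. Introduce parameters $u,v$ and define
\begin{equation}
\label{eq:Zuv}
Z(u,v)=\chi\Big\langle
\exp\Big(u\sum_i\xi_i+v\sum_j\xi_j'+\zeta\Big),\
\exp\Big(\sum_{i,j}\omega_{ij}\Big)\Big\rangle.
\end{equation}
The gluing is along all colors except the $x_{ij}$, and $\chi$ turns the
$x_{ij}$ into strands.

A term of \eqref{eq:Zuv} is glued together from connected diagrams, which
we call \textit{nodes}. Those from $\xi_i$ are \textit{row nodes of type
$i$}, those from $\xi_j'$ are \textit{column nodes of type $j$}, and those
from $\omega_{ij}$ are \textit{zigzag nodes of type $(i,j)$}. There may
also be nodes from $\zeta$. Thus $u$ counts row nodes and $v$ counts
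column nodes. Only finitely many terms occur in each degree. Indeed, the
degree bounds the number of trivalent vertices, and by
Lemma~\ref{lem:zigzag}(1) it bounds the number of zigzag nodes, so it also
bounds the number of glued legs.

\begin{proposition}
\label{prop:glue}
We have $Z(1,1)=Z(L)$ and $Z(0,0)=Z(\sigma)$.
\end{proposition}

\begin{proof}
Compute $Z(L)$ from the layers in Definition~\ref{def:L}, changing
parentheses within each triple as in (ii), (v), and (vii). By (K2), layers
(2), (3), and (4) contribute the appropriate doubles or triples of
$\chi(\exp\sum_j\xi_j')$, $\chi(\exp\zeta)$, and $\chi(\exp\sum_i\xi_i)$.
Rewrite each of these by \eqref{eq:chi}. Gluing colored legs commutes with
doubling, reversing, and composing strands, so the gluing can be done
last. What remains on the component $(i,j)$ before gluing is exactly a
copy of $W$. This gives $Z(L)=Z(1,1)$. The same computation with all
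$\gamma_i,\gamma_j'$ trivial gives $Z(\sigma)=Z(0,0)$.
\end{proof}

The \textit{Euler genus} $\eg(G)$ of a graph $G$ is the least $e$ such
that $G$ embeds in a closed connected surface, orientable or not, of Euler
characteristic $2-e$. It does not increase when we delete vertices or
edges, or contract edges. If $G$ is simple and bipartite, with $n_0$
vertices and $n_1\geq2$ edges, then every face of an embedding has at
least four sides, and Euler's formula gives
\begin{equation}
\label{eq:euler}
\eg(G)\geq 2-n_0+n_1/2.
\end{equation}

\begin{proposition}
\label{prop:genus}
Let $G$ be a component of the dashed graph of a term of \eqref{eq:Zuv}.
Suppose that $G$ contains $s$ row nodes and $t$ column nodes, with
$s+t>0$. Then $G$ contains row nodes and column nodes of all types, and
\[
\eg(G)\ \geq\ 2+\frac{k-4}{2}\max(s,t)\ \geq\ \frac{(k-2)^2}{2}.
\]
In particular, $Z(u,0)=Z(0,v)=Z(\sigma)$.
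\end{proposition}

\begin{proof}
Take a row node of type $i$, and any $j$. By Lemma~\ref{lem:brunnian}, the
node has a leg colored $a_{ij}$, and this leg is glued to a zigzag node of
type $(i,j)$. By Lemma~\ref{lem:zigzag}(2), the zigzag node has a leg
colored $b_{ij}$ or $r_{ij}$, which must be glued to a column node of type
$j$. Symmetrically, by Lemma~\ref{lem:zigzag}(3), a column node of type
$j$ is joined for each $i$ to a row node of type $i$ through a zigzag node
of type $(i,j)$. Hence all types occur, and $s,t\geq k$.

By this symmetry we may assume that $s\geq t$. Contract each node of $G$
to a point. For each zigzag node that is adjacent to a column node, choose
one such column node and merge the zigzag node into it by contracting an
edge. Note that a zigzag node of type $(i,j)$ can only be merged into a
column node of type $j$. Delete the remaining zigzag nodes and the nodes
from $\zeta$. Finally, keep one edge for each adjacent pair consisting of
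a row node and a column node, and delete all other edges.

The result is a simple bipartite graph $H$ with $s+t\leq 2s$ vertices. By
the first paragraph, each row node is adjacent in $H$ to a column node of
each of the $k$ types, so $H$ has at least $ks$ edges. Now
\eqref{eq:euler} gives
\[
\eg(G)\geq\eg(H)\geq 2-2s+\frac{ks}{2}
\geq 2+\frac{k(k-4)}{2}=\frac{(k-2)^2}{2}.\qedhere
\]
\end{proof}

Call a Jacobi diagram \textit{deep} if some component of its dashed graph
has Euler genus at least $2g$. This property does not depend on where the
legs are attached, and it is kept when more dashed components are added.

\begin{corollary}
\label{cor:deep}
For every framed pattern $Q$, the difference $Z(Q(K_m))-Z(Q(O))$ is a
series of deep diagrams.
\end{corollary}

\begin{proof}
By Propositions~\ref{prop:glue} and~\ref{prop:genus} and by \eqref{eq:k},
$Z(L)-Z(\sigma)$ is a series of deep diagrams. By (K1), the same is true
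of $Z(K_m)-1$ for the long knot $K_m$. This series has no term of degree
$1$, so $K_m$ has framing $0$.

Write $Q$ as the closure of a tangle with $n$ endpoints at each end. Then
$Q(K_m)$ is the closure of the composition of this tangle with the
suitably oriented $n$-fold parallel of the long knot $K_m$. By (K2), the
integral of the parallel is obtained from $Z(K_m)$ by distributing legs,
with signs, over $n$ strands. The term $1$ of $Z(K_m)$ contributes
$Z(Q(O))$, and all other terms contribute deep diagrams.
\end{proof}

\subsection{From diagrams to polynomials}
\label{ssec:weights}

Let $\mathcal{W}$ be the weight system of the defining representation of
either $\gl_N$ or $\so_N$, with a diagram of degree $d$ weighted by
$\hbar^d$. With the usual normalization of the invariant form, we have the
following.

\begin{itemize}
\item[(K4)] \cite{LM95,LM96b} Put $z=e^{\hbar/2}-e^{-\hbar/2}$. For
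$\gl_N$, we have $\mathcal{W}(Z(J))=\Pbar(J)$ at $\alpha=e^{N\hbar/2}$.
For $\so_N$, $\mathcal{W}(Z(J))$ is the unreduced framed Kauffman
polynomial of $J$, in Dubrovnik form, at $\alpha=e^{(N-1)\hbar/2}$. Its
value on the unknot is $1+(\alpha-\alpha^{-1})/z$.

\item[(K5)] \cite[\S6]{BN} If $D$ is a diagram of degree $d$ on a union of
circles, then $\mathcal{W}(D)$ is a rational linear combination, with
coefficients independent of $N$, of terms $\hbar^dN^{f}$. Each $f$ is the
number of boundary components of a surface obtained from $D$ by filling
each circle with a disk, and thickening each trivalent vertex to a disk
and each edge to a band.
\end{itemize}

\noindent
The Dubrovnik form differs from the usual Kauffman polynomial by a sign
and a rescaling of the variables, so we may use it to compare the $F^i$.

\begin{lemma}
\label{lem:weight}
Let $D$ be a diagram of degree $d$ on $c$ circles, and suppose that $D$
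together with the circles has $\kappa$ connected components. Then each
term $\hbar^dN^f$ in (K5) satisfies $d-f\geq c-2\kappa$. If $D$ is deep,
then $d-f\geq 2g+c-2\kappa$.
\end{lemma}

\begin{proof}
The number of dashed edges minus the number of trivalent vertices is $d$,
so the surface in (K5) has Euler characteristic $c-d$. Capping off its
boundary gives a closed surface with $\kappa$ components and Euler
characteristic $c-d+f$, in which the dashed graph is embedded. Each
component has Euler characteristic at most $2$. If $D$ is deep, then one
of them has Euler characteristic at most $2-2g$.
\end{proof}

Now put $\tau=N\hbar$, so that $\hbar^dN^f=\tau^f\hbar^{d-f}$. The
identities in (K4) hold for all large $N$, and their coefficients are
polynomials in $N$. Since $d-f\geq c-2\kappa\geq -c$, they become
identities in $\Q[[\tau]]((\hbar))$. In this ring
$z=\hbar+O(\hbar^3)$ and $\alpha=e^{\tau/2}+O(\hbar)$, and a nonzero
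Laurent polynomial in $e^{\tau/2}$ is nonzero. Hence the order in $\hbar$
of an element of $\Q[\alpha^{\pm1},z^{\pm1}]$ is equal to its order in
$z$.

\begin{proposition}
\label{prop:equiv}
Each $K_m$ is $g$-equivalent to the unknot.
\end{proposition}

\begin{proof}
Let $Q$ have $c$ components, and give it any framing. By
Corollary~\ref{cor:deep} and Lemma~\ref{lem:weight}, the unreduced framed
polynomials of $Q(K_m)$ and $Q(O)$ differ in order at least $2g-c$. The
two links have the same framings and linking numbers. So we pass to $P$ or
$F$ by multiplying both by the same power of $\alpha$, and dividing by the
value of the unknot, which has order $-1$. The normalized polynomials
therefore differ in order at least $2g+1-c$, which is the claim.
\end{proof}

\begin{proposition}
\label{prop:amp}
For every framed pattern $Q$ and all $h<g$, we have
$C_h(Q(K_m))=C_h(Q(O))$.
\end{proposition}

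\begin{proof}
Let $J$ be a framed link with $c$ components. A diagram on $J$ determines
a partition of these components, in which two circles are in the same
block if they are connected through the diagram. The relations preserve
this partition, so $Z(J)=\sum_\pi Z(J)_\pi$. We claim that
\begin{equation}
\label{eq:moment}
\sum_{\pi'\text{ refines }\pi}Z(J)_{\pi'}=\bigsqcup_{B\in\pi}Z(J_B).
\end{equation}
Indeed, apply to $Z(J)$ the iterated coproduct with one factor for each
block $B$, and in that factor delete the circles outside $B$. A diagram
survives exactly when each of its dashed components has all its legs in a
single block, and it then survives exactly once. This gives the left side.
Since $Z(J)$ is group-like, (K2) shows that it also gives the right side.

Use $\gl_N$, and note that $\mathcal{W}$ is multiplicative on disjoint
unions. M\"obius inversion of \eqref{eq:moment} on the partition lattice
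shows that \eqref{eq:cumulant} equals $\mathcal{W}(Z(J)_{\pi})$ for the
partition $\pi$ with one block. That is, $C(J)$ is the weight of the terms
of $Z(J)$ with $\kappa=1$. By Lemma~\ref{lem:weight}, it has order at
least $c-2$. Since it also lies in $z^{-c}\Z[\alpha^{\pm1},z^2]$, it has
the expansion stated in Section~\ref{sec:intro}. Finally,
Corollary~\ref{cor:deep} and Lemma~\ref{lem:weight} show that
$C(Q(K_m))-C(Q(O))$ has order at least $2g+c-2$.
\end{proof}

\section{Computations and Applications}
\label{sec:applications}

\subsection{The first nonzero term}

It remains to show that the knots $K_m$ are nontrivial and distinct. Let
the \textit{comb} $T$ be the tree with legs $1,\ldots,k$ that represents
the bracket $[\cdots[[1,2],3],\ldots,k-1]$ with root $k$. Form a diagram
$D_k$ on one strand as follows. Take a comb for each row and a comb for
each column of the array. For each $(i,j)$, take a tripod, glue one of its
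legs to leg $j$ of the comb of row $i$, glue another to leg $i$ of the
comb of column $j$, and put the third on the strand. The $k^2$ legs on the
strand come in the order in which $K_m$ traverses the zigzags. The degree
of $D_k$ is $2k^2-2k$.

\begin{lemma}
\label{lem:leading}
For the long knot $K_m$, we have
\[
Z(K_m)=1\pm mD_k+(\text{terms of higher degree}),
\]
with a sign independent of $m$.
\end{lemma}

\begin{proof}
The degree $1$ part of $Z(A_{jk}^\sharp)$ is $\pm$ the chord joining the
strands $a_j$ and $a_k$. Hence $Z(\beta^\sharp)-1$ begins in degree $k-1$
with the iterated commutator of these chords. By STU, this is $\pm T$ with
legs on $a_1,\ldots,a_k$. The same holds for $\beta^\flat$ and the $b$
strands. Thus each $\xi_i$ and $\xi_j'$ begins with $\pm T$, except that
$\xi_1$ begins with $\pm mT$.

Consider a term of $Z(1,1)-Z(0,0)$. By the proof of
Proposition~\ref{prop:genus}, it has row and column nodes of all types.
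For each $(i,j)$, it also has a zigzag node of type $(i,j)$ that is glued
to both a row node and a column node. A row or column node has at least
$k$ legs, so it has at least $k-2$ trivalent vertices, with equality only
in degree $k-1$. Each of the $k^2$ zigzag nodes just mentioned has a leg
colored $x_{ij}$ and at least one trivalent vertex. The term therefore has
at least $2k(k-2)+2k^2$ vertices.

Equality forces exactly one row or column node of each type, each a comb,
and exactly $k^2$ zigzag nodes, each a tripod with legs
$a_{ij},b_{ij},x_{ij}$. No legs are then left for nodes from $\zeta$. There
is one way to glue these nodes, and by Lemma~\ref{lem:zigzag}(4) its
coefficient is $\pm m$. The other factors of $Z(K_m)$ have constant term
$1$, and the lemma follows.
\end{proof}

\begin{lemma}
\label{lem:so3}
The universal $\so_3$ weight system sends $D_k$ to a nonzero element of
the enveloping algebra $U(\so_3)$.
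\end{lemma}

\begin{proof}
Identify $\so_3$ with $\R^3$, with the cross product as bracket and the
dot product as invariant form. The image of $D_k$ has degree at most $k^2$
in the Poincar\'e--Birkhoff--Witt filtration. Its symbol in that degree is
the polynomial whose value at $y\in\R^3$ is obtained by contracting the
diagram with $y$ at every leg. We show that the value at $y=e_3$ is
nonzero.

Let $\Pi=e_3^\perp$ and $R(y)=e_3\times y$, so that $R$ kills $e_3$ and
$R^2=-1$ on $\Pi$. Each tripod becomes the bilinear form
$(y,y')\mapsto\pm Ry\cdot y'$. Thus only the restriction of each comb to
$\Pi$ matters. For $y,y'\in\Pi$ we have
$y\times y'=(Ry\cdot y')e_3$ and $(e_3\times y)\times y'=-(y\cdot y')e_3$.
Since $k$ is even, it follows that for $y_1,\ldots,y_k\in\Pi$,
\[
\big((\cdots(y_1\times y_2)\times\cdots)\times y_{k-1}\big)\cdot y_k
=\pm\prod_{s=1}^{k/2}\big(R^{\epsilon_s}y_{2s-1}\cdot y_{2s}\big),
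\]
where $\epsilon_1=\epsilon_{k/2}=1$ and all other $\epsilon_s$ are $0$.

The contraction now factors over the $2\times2$ blocks
$\{2s-1,2s\}\times\{2t-1,2t\}$ of the array. Each block gives one closed
circuit, which passes through four tripods, two row combs, and two column
combs. As $R$ is skew, the circuit contributes
\[
\pm\tr_\Pi\big(R^{4+2\epsilon_s+2\epsilon_t}\big)=\pm2.
\]
The value of the symbol at $e_3$ is therefore $\pm2^{k^2/4}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:amp}]
By Propositions~\ref{prop:equiv} and~\ref{prop:amp}, we only need to
distinguish the knots. The element in Lemma~\ref{lem:so3} is central and
nonzero. So it acts by a nonzero scalar on some finite-dimensional
irreducible representation of $\so_3\otimes\mathbb{C}\cong\mathfrak{sl}_2$.
The weight system of this representation sends the Kontsevich integral of
a long knot with framing $0$ to the corresponding normalized colored Jones
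polynomial, expanded in $\hbar$; see \cite{Oht}. By
Lemma~\ref{lem:leading}, for $K_m$ this expansion has the form
\[
1+m\,\theta\,\hbar^{2k^2-2k}+\cdots,
\]
where $\theta\neq0$ is independent of $m$. These series differ from one
another and from $1$.
\end{proof}

\subsection{Other knots, and the braid index}

Since $g$-equivalence refers to all patterns, it is preserved by satellite
operations. This gives further examples at no cost.

\begin{proposition}
\label{prop:more}
Let $g\geq1$.
\begin{enumerate}
\item Every knot is $g$-equivalent to infinitely many other knots.
\item There are infinitely many prime knots of Seifert genus one and
unknotting number one that are $g$-equivalent to the unknot.
\item There are knots of arbitrarily large braid index that are
$g$-equivalent to the unknot.
\end{enumerate}
\end{proposition}

\begin{proof}
A satellite of a satellite of $K$ is a satellite of $K$, with a pattern
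that does not depend on $K$. So if $Q$ is a pattern with one component,
then $Q(K_m)$ is $g$-equivalent to $Q(O)$.

For (1), connected sum with a knot $J$ is a satellite operation. The knots
$J\#K_m$ are distinct by uniqueness of prime decomposition.

For (2), take untwisted Whitehead doubles of the $K_m$. The double of the
unknot is trivial. The double of a nontrivial knot has genus one, so it is
prime, and it has unknotting number one. Its torus decomposition recovers
the companion up to orientation. The $K_m$ are distinct as unoriented
knots, since the colored Jones polynomials do not depend on orientation.

For (3), the connected sum of $n$ copies of $K_1$ is $g$-equivalent to the
unknot, by the argument for (1) and induction. By Schubert's additivity
theorem, its bridge number is at least $n+1$, and hence so is its braid
index.
\end{proof}

The Morton--Franks--Williams inequality bounds the braid index of a link,
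and the self-linking numbers of its transverse representatives, in terms
of the powers of $\alpha$ in its HOMFLY-PT polynomial. It is often
sharpened by passing to cables. Proposition~\ref{prop:more}(3) shows a
limit to this method. If only a fixed number of coefficient polynomials is
used, then the resulting bound on the braid index can be arbitrarily far
from sharp, even when all satellites are allowed.

\end{document}
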